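\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}

\begin{document}

\title{Anonymous voting with an impartial committee}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azrieli, Jain and Kim showed that, among anonymous and incentive compatible rules for a binary decision, an ordinal rule is always optimal for two agents but need not be for three or more. We give short, elementary proofs of both statements. For three or more agents, a rule given by one formula replaces their non-constructive approximation argument. It also shows that the welfare ratio between cardinal and ordinal rules is unbounded, already with three agents. For two agents, the maxmin of a $2\times2$ matrix replaces their auxiliary linear program.
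\end{abstract}

\section{Introduction}\label{sec:introduction}

Three farmers share a well and must decide whether to deepen it. Two of them usually depend on the well, while the third usually has water from elsewhere. It would be best to leave the matter to the first two, but the bylaws forbid payments and require unsigned ballots. The ballot could ask each farmer how much she cares. Can the answers be put to any use, when nothing stops a farmer from exaggerating?

\citet{AJK2025}, henceforth AJK, found that they can. For every $n\ge3$ there is a society of $n$ agents in which an anonymous, Bayesian incentive compatible rule that uses intensities does better than all anonymous rules that ignore them. For $n=2$ there is no such society. In this note we give simpler proofs of both results, and in each case obtain a stronger conclusion. With two agents, any anonymous and incentive compatible rule can be replaced by a lottery over majority rules without hurting any type of either agent (Theorem \ref{thm-two}). With three or more, intensities can raise welfare by an arbitrarily large factor (Theorem \ref{thm-many}).

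The main difficulty in AJK's argument is that the incentive constraints must hold exactly when the agents' values have a common support. They first design a rule for a limiting environment in which the supports differ. They then prove that a nearby rule exists once the supports are made equal, using a rank computation, a theorem on the continuity of kernels, and a further perturbation that restores the inequality constraints.

We avoid all three steps by writing down a rule that is incentive compatible from the start. The decision is made by a committee with $n-1$ seats. An agent gets a seat when exactly one of the \emph{other} agents reports low stakes, and each vacant seat casts a random vote, distributed like the vote of an agent. An agent's report therefore has no effect on whether she is seated. It may change who holds the other seats, but it does not change the distribution of their votes, so she gains nothing by lying. And when only one agent has low stakes, that agent is the one left out.

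\section{Set up}\label{sec:model}

The model and notation are those of AJK. The agents in $N=\{1,\ldots,n\}$ choose between a reform $R$ and the status quo. Agent $i$ gets her privately known value $v_i$ from $R$, and zero from the status quo. The values $\tilde v_1,\ldots,\tilde v_n$ are independent and integrable, with distributions $G_1,\ldots,G_n$. These distributions have a common support $V\subseteq\RR\setminus\{0\}$, and $p_i:=\Pr(\tilde v_i>0)\in(0,1)$ for each $i$.

A social choice function (SCF) is a Borel map $f:V^n\to[0,1]$, where $f(v)$ is the probability of $R$ when $v$ is reported. Its welfare is
$$W(f)=\EE\Big(f(\tilde v)\sum_{i=1}^n\tilde v_i\Big).$$

\begin{definition}
An SCF is \emph{anonymous} if reordering the reports never changes its value. It is \emph{ordinal} if it depends on the reports only through their signs.
\end{definition}

\begin{definition}
An SCF $f$ is \emph{Bayesian incentive compatible} (BIC) if
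\begin{equation}\label{eqn-IC}
x\,\EE f(x,\tilde v_{-i})\ \ge\ x\,\EE f(x',\tilde v_{-i})\qquad\text{for all } i\in N \text{ and } x,x'\in V.
\end{equation}
\end{definition}

Dividing (\ref{eqn-IC}) by $x$ shows that $f$ is BIC exactly when every positive report maximizes $\EE f(\cdot,\tilde v_{-i})$ and every negative report minimizes it, for each $i$. This observation is standard; compare \citet[Lemma 3]{SchmitzTroger2012}. For a BIC $f$ we denote the maximum by $c_i^+(f)$ and the minimum by $c_i^-(f)$.

The qualified majority rule $f^{(k)}$ chooses $R$ if at least $k$ reports are positive, and the status quo otherwise. It is anonymous, ordinal and BIC.

\section{Optimal mechanisms}

The planner's problem is
\begin{equation}\tag{OPT}\label{eqn-opt}
\max\{W(f) : f \text{ is anonymous and BIC}\}.
\end{equation}

\subsection{Two agents}

The last assertion of the following theorem is Theorem 1 of AJK.

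\begin{theorem}\label{thm-two}
Let $n=2$, let $G_1,G_2$ be arbitrary, and let $f$ be anonymous and BIC. There is $\lambda\in[0,1]$ such that each agent, whatever her value, has at least as high an interim expected utility under $\lambda f^{(1)}+(1-\lambda)f^{(2)}$ as under $f$. Consequently, $f^{(1)}$ or $f^{(2)}$ solves (\ref{eqn-opt}).
\end{theorem}

Appendix \ref{app-two} contains the proof. The number $\lambda$ is the probability of $R$ when the agents disagree. To find it, we evaluate $f$ at a positive value drawn from $G_i$ and a negative value drawn from $G_j$, allowing $i=j$. The four expectations form a $2\times2$ matrix, and $\lambda$ is its maxmin.

\subsection{More than two agents}\label{subsec-many}

The last assertion of the next theorem, obtained by taking $K=1$, is Theorem 2 of AJK.

\begin{theorem}\label{thm-many}
Let $n\ge3$ and $K\ge1$. There are distributions $G_1,\ldots,G_n$ and an anonymous BIC SCF $f$ such that $W(f)>K\,W(g)$ for every anonymous ordinal SCF $g$. In particular, for these distributions (\ref{eqn-opt}) has no ordinal solution.
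\end{theorem}

Appendix \ref{app-many} contains the proof. To illustrate it, return to the three farmers and take $K=1$. Each agent is equally likely to support or oppose $R$. A supporter gains her stake and an opponent loses three times her stake. Stakes are independent of opinions, and are distributed as follows for a small $\epsilon>0$.

\begin{center}
\begin{tabular}{c||c|c|}
Stake & $1$ (high) & $\epsilon$ (low)\\ \hline
Agents 1 and 2 & $1-\epsilon$ & $\epsilon$\\ \hline
Agent 3 & $\epsilon$ & $1-\epsilon$\\ \hline
\end{tabular}
\end{center}

\underline{Step 1:} Ordinal rules.\\
An anonymous ordinal rule produces the same welfare as it would if every agent had the average expected stake. One opponent then outweighs two supporters, so only unanimous support, which has probability $1/8$, contributes positively. Welfare is at most $3/8$.

\medskip

\underline{Step 2:} The committee rule.\\
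If exactly two agents report the same stake, choose $R$ if and only if both of them support it. If all three report the same stake, choose $R$ with probability $1/4$. Consider any agent. If the other two have different stakes, she is paired with one of them whatever she reports, so $R$ has probability $1/2$ if she supports it and $0$ otherwise. If the other two have the same stake, $R$ has probability $1/4$ whatever she reports. In both cases the truth is optimal.

\medskip

\underline{Step 3:} Comparing welfare.\\
As $\epsilon\to0$, with probability tending to one agents 1 and 2 have the only high stakes and make the decision. Welfare therefore tends to $\frac14\cdot2>\frac38$.

\section{Remarks and related literature}

The utilitarian comparison of binary voting rules goes back at least to \citet{Rae1969}. With independent values, ordinal rules are optimal if the agents are ex-ante identical \citep{SchmitzTroger2012} or if anonymity is not required \citep{AzrieliKim2014}. \citet{DebPai2017} and \citet{AzrieliJain2018} show in other settings that symmetric mechanisms can treat heterogeneous agents very differently.

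Our construction builds on AJK's example. The mix of high-stakes and low-stakes agents is theirs, as is the use of large losses to make unanimity the ordinal benchmark. Moreover, if the four values are matched in increasing order, the three-agent rule of Section \ref{subsec-many} agrees with their limiting rule $f^*$ except when all three stakes are equal. What we add is the committee description, with random votes in the vacant seats, which gives exact incentive compatibility for every $\epsilon$ and every $n\ge3$. Making an agent's selection independent of her own message is the principle of impartial selection of \citet{Alon2011} and \citet{HolzmanMoulin2013}.

For two agents, the device of drawing both arguments of $f$ from the same distribution comes from Lemma 2 of AJK. Reading a two-agent mechanism as a zero-sum game is an idea used by \citet{Kattwinkel2022}, whose agents are known in advance to have opposite interests.

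AJK report three-agent examples in which the ratio of cardinal to ordinal welfare approaches two, and say that they found none with a higher ratio. Theorem \ref{thm-many} shows that there is no upper bound. They also ask how much of the cost of anonymity, studied for ordinal rules by \citet{Azrieli2018}, is due to ordinality. In the environments of Appendix \ref{app-many} essentially all of it is. Indeed, the first-best welfare $\EE\max\{0,\sum_i\tilde v_i\}$ tends to $(n-1)p^{n-1}$ as $\epsilon\to0$, and so does the welfare of the committee rule.

Finally, the incentive properties of the committee rule do not depend on how likely each agent is to have high stakes. They do rely on opinions being independent of stakes, with a common and known probability of support.

\appendix

\section{Proofs}

\subsection{Proof of Theorem \ref{thm-two}}\label{app-two}

For $i=1,2$, let $X_i$ have the distribution $G_i$ conditioned on being positive, and let $Y_i$ have the distribution $G_i$ conditioned on being negative. Take these variables independent of each other and of $\tilde v$. Put
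$$a_{ij}=\EE f(X_i,Y_j)\qquad\text{and}\qquad\lambda=\max_j\min_i a_{ij}\in[0,1].$$
By BIC and anonymity, $\EE f(x,\tilde v_j)=c^+_{3-j}(f)$ for every positive $x\in V$, and $\EE f(\tilde v_i,y)=c^-_{3-i}(f)$ for every negative $y\in V$. Since $0\le f\le1$, for all $i,j\in\{1,2\}$ we get
\begin{align*}
c^+_{3-j}(f)&=\EE f(X_i,\tilde v_j)\le p_j+(1-p_j)a_{ij},\\
c^-_{3-i}(f)&=\EE f(\tilde v_i,Y_j)\ge p_i\,a_{ij}.
\end{align*}
Every column of $(a_{ij})$ has an entry at most $\lambda$. Every row has an entry at least $\lambda$, namely the one in the maximizing column. Using these entries, and writing $g=\lambda f^{(1)}+(1-\lambda)f^{(2)}$, we obtain
$$c^+_{3-j}(f)\le p_j+(1-p_j)\lambda=c^+_{3-j}(g),\qquad c^-_{3-i}(f)\ge p_i\lambda=c^-_{3-i}(g).$$
Thus replacing $f$ by $g$ makes $R$ weakly more likely for every type that supports it and weakly less likely for every type that opposes it. This is the first assertion. Averaging interim utilities over types and summing over agents gives $W(f)\le W(g)\le\max\{W(f^{(1)}),W(f^{(2)})\}$. \hfill\qed

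\subsection{Proof of Theorem \ref{thm-many}}\label{app-many}

Let $p=1/(2K)$ and $\epsilon\in(0,1)$. Set $\tilde v_i=\tilde s_i\tilde z_i$, where the $2n$ factors are independent and distributed as follows.
\begin{itemize}
\item The opinion $\tilde z_i$ is $1$ with probability $p$, and $-n$ otherwise.
\item The stake $\tilde s_i$ is $1$ or $\epsilon$. It is $1$ with probability $1-\epsilon$ if $i<n$, and with probability $\epsilon$ if $i=n$.
\end{itemize}
Every $\tilde v_i$ has support $V=\{-n,-n\epsilon,\epsilon,1\}$, so the assumptions of Section \ref{sec:model} hold. Call the values $-n\epsilon$ and $\epsilon$ \emph{low}. Define the committee and the rule by
$$C(v)=\{i\in N : v_j\text{ is low for exactly one }j\ne i\},$$
$$f(v)=p^{\,n-1-|C(v)|}\prod_{i\in C(v)}\mathbf 1_{\{v_i>0\}},$$
where an empty product equals $1$.

\begin{lemma}\label{lemma-ordinal}
Every anonymous ordinal SCF $g$ satisfies $W(g)\le np^n$.
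\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma-ordinal}:}\\
The variable $g(\tilde v)$ is a symmetric function of the i.i.d.\ opinions, so $b=\EE(g(\tilde v)\tilde z_i)$ does not depend on $i$. The sum $\sum_i\tilde z_i$ equals $n$ with probability $p^n$ and is negative otherwise. Hence $nb=\EE(g(\tilde v)\sum_i\tilde z_i)\le np^n$. Since stakes are independent of opinions and lie in $(0,1]$, we have $W(g)=b\sum_i\EE\tilde s_i\le np^n$. \hfill\qed

\begin{lemma}\label{lemma-committee}
The rule $f$ is an anonymous BIC SCF.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{lemma-committee}:}\\
If exactly one agent reports a low value, $C(v)$ consists of the other $n-1$ agents. If exactly two do, it consists of those two. Otherwise it is empty. As $n\ge3$, we always have $|C(v)|\le n-1$, so $0\le f\le1$. The definition of $f$ is symmetric in the agents, so $f$ is anonymous.

Fix an agent $i$ and condition on the other agents' stakes $\tilde s_{-i}$. These alone determine whether $i$ is in the committee, and together with her report $x$ they determine the whole committee $C$. Each member other than $i$ still has a positive value with probability $p$, independently. Therefore
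$$\EE\big(f(x,\tilde v_{-i})\mid\tilde s_{-i}\big)=
\begin{cases}
p^{\,n-1-|C|}\,p^{|C|}=p^{n-1}&\text{if } i\notin C,\\[2pt]
p^{\,n-1-|C|}\,p^{|C|-1}\,\mathbf 1_{\{x>0\}}=p^{n-2}\,\mathbf 1_{\{x>0\}}&\text{if } i\in C.
\end{cases}$$
Her report does not affect which case applies, and in each case a truthful report is optimal. Averaging over $\tilde s_{-i}$ gives (\ref{eqn-IC}). \hfill\qed

\bigskip

It remains to compare welfare. With probability $(1-\epsilon)^n$ the stakes are $(1,\ldots,1,\epsilon)$. On this event $f$ chooses $R$ exactly when $\tilde z_1=\dots=\tilde z_{n-1}=1$, so its conditional welfare is $p^{n-1}(n-1+\epsilon\,\EE\tilde z_n)$. Since $|\sum_i\tilde v_i|\le n^2$ always holds, it follows that
$$\lim_{\epsilon\to0}W(f)=(n-1)\,p^{n-1}>\frac n2\,p^{n-1}=K\,np^n.$$
By Lemmas \ref{lemma-ordinal} and \ref{lemma-committee}, every sufficiently small $\epsilon>0$ gives distributions and a rule as in the theorem. \hfill\qed

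\end{document}
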